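\documentclass[prd,aps,onecolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ub}{\bar u}
\newcommand{\db}{\bar d}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Parametrization-independent bound on the sea asymmetry\\
from SeaQuest data at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a lower bound on the light antiquark asymmetry of the proton from
Drell-Yan data at next-to-leading order (NLO), with no functional form assumed
for any parton distribution. The NLO coefficient functions are not positive, so
a ratio $\sigma_{pD}/2\sigma_{pp}>1$ does not by itself imply $\db>\ub$. We
prove that for the SeaQuest acceptance the negative contributions are outweighed
by the annihilation of beam antiquarks, for all distributions obeying a stated
set of slope and size inequalities. Within this class, and assuming charge
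symmetry, the final SeaQuest data exclude $\db\le\ub$ throughout $x>0.24$ at
$4.2\sigma$ and throughout $x>0.35$ at $2.9\sigma$ ($3.7\sigma$ and $2.7\sigma$
with deuteron uncertainties).
\end{abstract}

\maketitle

\section{Introduction}

The excess of $\db$ over $\ub$ antiquarks in the proton is one of the clearest
signs of nonperturbative dynamics in the nucleon sea~\cite{review}. It was
established in deep-inelastic scattering (DIS) by NMC~\cite{NMC}, and its
dependence on the momentum fraction $x$ has come mainly from Drell-Yan
production on hydrogen and deuterium. At leading order, and for a beam momentum
fraction $x_1$ much larger than the target fraction $x_2$, one has~\cite{ES}
\begin{equation}
R\equiv\frac{\sigma_{pD}}{2\sigma_{pp}}
\approx\frac12\Big[1+\frac{\db(x_2)}{\ub(x_2)}\Big].
\label{e.LO}
\end{equation}
The NuSea data~\cite{NuSea} hinted that $\db-\ub$ turns negative near $x=0.3$,
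whereas SeaQuest~\cite{SQ21} found $R>1$ in all bins up to $x_2=0.45$.

Cocuzza, Melnitchouk, Metz and Sato~\cite{JAM} included the first SeaQuest data
in an NLO Monte Carlo fit of parton distribution functions (PDFs), built from
templates $x^\alpha(1-x)^\beta(1+\gamma\sqrt x+\eta x)$, and found that the
$\db$ excess extends to $x\approx0.4$. Later fits that use SeaQuest also favor
an excess~\cite{NNPDF,CJ22,ABMP,MSHT,CJ26}. SeaQuest has since published its
final ratios~\cite{SQ26}, and extracted $\db/\ub$ from them with all other PDFs,
including $\db+\ub$, fixed to the CT18 set. The CT25 analysis~\cite{CT25} points
out that the inferred behavior depends on the assumed $\db+\ub$. Some analyses
of proton-only data find a nearly symmetric sea (see the discussion in
Ref.~\cite{CJ26}) or even the opposite sign~\cite{RuziMa}.

It is therefore useful to know what the data imply when no parametrization is
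chosen. Equation~(\ref{e.LO}) does not settle this. In the last SeaQuest bin
$\langle x_1\rangle=0.47$ and $\langle x_2\rangle=0.40$ are close. Moreover, at
NLO the antiquarks just above $x_2$ enter with a \emph{negative} weight, so that
a deficit of $\db$ in the unmeasured region can imitate an excess in the
measured one.

In this paper we show that the conclusion of Ref.~\cite{JAM}, that the excess
reaches beyond $x=0.35$, holds at NLO for an infinite-dimensional class of PDFs
defined only by inequalities. The mechanism is that antiquarks with $x>0.45$ are
also present in the beam, where they annihilate on target quarks and lower $R$.
This channel is included in all fits. What is new, to our knowledge, is the
proof that it compensates the negative NLO weights for every distribution in the
class. The closest work in method is that on the positivity of
$\overline{\rm MS}$ coefficient functions and PDFs~\cite{pos}, which concerns
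inclusive cross sections and does not address the flavor asymmetry.

In Sec.~\ref{s.th} we define the observable and put the NLO kernels in a
convenient form. Section~\ref{s.ineq} gives inequalities that hold for general
PDFs, and Sec.~\ref{s.bound} uses them to bound $R$. The limits from the data
are presented in Sec.~\ref{s.data}, and we summarize in Sec.~\ref{s.sum}.

\section{Theoretical framework}
\label{s.th}

As in Ref.~\cite{JAM}, we use NLO collinear factorization in the
$\overline{\rm MS}$ scheme, charge symmetry, and
$\sigma_{pD}=\sigma_{pp}+\sigma_{pn}$. For a pair of mass $M$ and rapidity $Y$
we set $x_{1,2}=Me^{\pm Y}/\sqrt S$, with $S=227$~GeV$^2$. (The experimental
definition differs by terms of order $p_T^2/M^2\approx2\%$, which we neglect.)
All PDFs are taken at $\mu_F^2=10$~GeV$^2$, the scale at which Ref.~\cite{JAM}
presents its results, so that
\begin{equation}
L\equiv\ln(M^2/\mu_F^2)=\ln(22.7\,x_1x_2).
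\end{equation}
The coupling is any fixed $\alpha_s\le0.21$, as appropriate for a
renormalization scale near the mean masses, $5.4$--$6.3$~GeV, of the bins we
use. Then $a\equiv C_F\alpha_s/2\pi\le0.0446$.

We use the SeaQuest bins $j=4,5,6$, with $x_2$ edges $0.24$, $0.29$, $0.35$ and
$\beta\equiv0.45$. Up to a common constant, the yield on a nucleon $N$ is
\begin{equation}
\langle\Sigma_N\rangle_j=\int_{0.3}^{0.8}\frac{\dd x_1}{x_1}A_j(x_1)
\int_j\frac{\dd x_2}{x_2}\,\Sigma_N(x_1,x_2),\qquad
2R_j-1=\frac{\langle\Sigma_n\rangle_j}{\langle\Sigma_p\rangle_j}.
\end{equation}
The published acceptance $A_j$ (Table~\ref{t.acc}) is taken to be constant on
each cell, with no migration between cells. On these cells $0.49<L<2.11$.

\begin{table}[b]
\caption{SeaQuest acceptance in percent~\cite{SQ26}, in columns $k=1,\dots,10$
of width $0.05$ in $x_1$. Also listed are $m_k=10^3\int_k(1-x)^3\dd x/x$ and the
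maximum $\varphi_k$ in each column of the function $\varphi$ of
Eq.~(\ref{e.up}). The integrals corresponding to $m_k$ over bins 4, 5 and 6 are
$m^{(j)}=75.47$, $59.49$ and $55.23$.}
\label{t.acc}
\begin{ruledtabular}
\begin{tabular}{lcccccccccc}
lower edge&0.30&0.35&0.40&0.45&0.50&0.55&0.60&0.65&0.70&0.75\\ \hline
$A_4$&0.03&0.26&0.95&2.02&3.00&4.03&4.92&5.56&6.11&6.32\\
$A_5$&0.04&0.45&1.38&2.46&3.40&4.18&5.02&5.50&6.19&6.10\\
$A_6$&0.08&0.64&1.48&2.32&3.09&3.80&4.37&4.68&4.93&4.85\\ \hline
$m_k$&47.61&32.74&22.49&15.32&10.27&6.72&4.25&2.57&1.45&0.75\\
$\varphi_k$&0.746&0.761&0.802&0.860&0.935&1.028&1.140&1.276&1.442&1.652
\end{tabular}
\end{ruledtabular}
\end{table}

Let $C$ denote the annihilation term and $G$ the Compton term, with the beam
distribution always as the first argument. Then
\begin{align}
\Sigma_p&=4C[u,\ub]+C[d,\db]+4C[\ub,u]+C[\db,d]+\Sigma_h+G[Q_p,g]+G[g,Q_p],
\notag\\
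\Sigma_n&=4C[u,\db]+C[d,\ub]+4C[\ub,d]+C[\db,u]+\Sigma_h+G[Q_p,g]+G[g,Q_n].
\label{e.Sig}
\end{align}
Here $\Sigma_h$ is the annihilation of the heavier flavors,
$Q_p=9\sum_qe_q^2(q+\bar q)$, and $Q_n$ is $Q_p$ with $u\leftrightarrow d$.

For a function $f$ evaluated at $x$, write $f_z=f(x/z)/z$, which vanishes for
$z<x$. Integrals over $z$ run from 0 to 1 unless stated otherwise. We define
\begin{equation}
p(z)=\frac{1+z^2}{1-z},\quad P(z)=z^2+(1-z)^2,\quad
s=-\ln(1-z),\quad \ell(z)=s-\ln\frac2{1+z}.
\end{equation}
The NLO annihilation term can then be written as
\begin{align}
C[f,h]&=\big[1+a(\pi^2-8+3L)\big]fh
+a\Big\{\tfrac12\,Df\,Dh+f(LD+J)h+h(LD+J)f+E[f,h]\Big\},
\label{e.C}\\
Df&=\int\dd s\,\big[(1+z^2)f_z-2f\big],\notag\\
Jf&=\int\dd s\,s\,\big[2f-(1+z^2)f_z\big]
+\int\dd z\,p(z)\ln\frac{2}{1+z}\,f_z,\notag\\
E[f,h]&=\int\dd z\,(1-z)(fh_z+hf_z)
+\int\dd z_1\dd z_2\,e(z_1,z_2)f_{z_1}h_{z_2},\notag\\
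e(z_1,z_2)&=\frac{(1+z_1^2)(1+z_2^2)}{2(1+z_1)(1+z_2)}
+(1+z_1z_2)\frac{(z_1-z_2)^2}{(z_1+z_2)^2}.\notag
\end{align}
This is a rearrangement of the known result, whose expression in the variables
$z_1,z_2$ is standard~\cite{zz}. Its use here is that $E\ge0$ for nonnegative
$f$ and $h$.

To obtain Eq.~(\ref{e.C}) from Eqs.~(5) and (6) of Ref.~\cite{BNX}, which use
variables $(z,y)$, substitute
\begin{equation}
z=z_1z_2,\qquad y=\frac{z_2(1-z_1^2)}{(1-z)(z_1+z_2)},\qquad
\mathcal J=\Big|\frac{\partial(z,y)}{\partial(z_1,z_2)}\Big|
=\frac{2z(1+z)}{(1-z)(z_1+z_2)^2}.
\end{equation}
For $z_1,z_2<1$ the kernel multiplying $af_{z_1}h_{z_2}$ is
\begin{equation}
\mathcal J\Big[\frac{p(z)}{y(1-y)}-2(1-z)\Big]
=\frac{2(1+z)(1+z^2)}{(1-z_1^2)(1-z_2^2)}-\frac{4z(1+z)}{(z_1+z_2)^2}
=\tfrac12p(z_1)p(z_2)+e(z_1,z_2).
\end{equation}
The last step uses $2(1+z^2)-(1-z_1^2)(1-z_2^2)=(1+z_1^2)(1+z_2^2)$. Near
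$z_1=1$ one has $y\simeq2z_2(1-z_1)/(1-z_2^2)$. Converting $[1/y]_+$ to
$[1/(1-z_1)]_+$ therefore gives $\delta(1-z_1)$ the coefficient
$p(z_2)[L-\ell(z_2)]+1-z_2$, and likewise at $z_2=1$. The constant $\pi^2-8$ is
fixed by the integral of the $O(a)$ kernel at $L=0$. This is $4\pi^2/3-7/2$ in
Ref.~\cite{BNX}, while the other terms of Eq.~(\ref{e.C}) give $\pi^2/3+9/2$.

For the Compton term, in units of $\alpha_s/4\pi=3a/8$, the same substitution
gives $\delta(1-z_1)$ the coefficient $P(z_2)[L-\ell(z_2)]+2z_2(1-z_2)$. For
$z_1<1$ the kernel is
\begin{equation}
\frac{2z_1(1+z)}{(z_1+z_2)(1-z_1^2)}
\Big[(1-z)^2+\frac{z_2^2(1+z)^2}{(z_1+z_2)^2}\Big]
\ \ge\ \frac{2z_1}{1-z_1^2}\,P(z_2).
\end{equation}
The inequality follows from $1+z\ge z_1+z_2$ and $z\le z_2$, and both sides have
the same pole at $z_1=1$. Hence, for $Q>0$ and $g\ge0$,
\begin{equation}
G[Q,g]\ge-\frac{3a}{8}\,Q\int\dd z\,
\Big\{P(z)\big[\lambda^g_Q-L+\ell(z)\big]-2z(1-z)\Big\}g_z,\qquad
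\lambda^g_Q=\int\dd s\Big[1-\frac{2z}{1+z}\frac{Q_z}{Q}\Big].
\label{e.G}
\end{equation}
The same bound holds with the beam and target exchanged.

Equation~(\ref{e.C}) shows why Eq.~(\ref{e.LO}) cannot simply be carried over to
NLO. Start from $\db=\ub>0$, and lower $\db$ by $\epsilon$ on a short interval
that begins at $x_2+\eta$. At the point $(x_1,x_2)$ the difference
$\Sigma_n-\Sigma_p$ then grows as $a\epsilon\,(4u-d)(x_1)\ln^2\eta$ when
$\eta\to0$. A ratio $R>1$ at a point is thus compatible with $\db\le\ub$
everywhere, and a valid argument has to use the integration over bins.

\section{Nonparametric inference}
\label{s.ineq}

All PDFs are assumed to be nonnegative and piecewise smooth for $x\ge0.24$. Set
\begin{equation}
b(z)=\frac{(1+z^2)f_z}{2f(x)},\qquad
\lambda_f(x)=\int\dd s\,(1-b)=-\frac{Df}{2f}.
\end{equation}
We call $f\ge0$ \emph{falling} if $b\le1$ for all $z$ and all $x\ge0.24$. It is
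enough that $xf$ be nonincreasing. It is also enough that $f/(1-x)$ be
nonincreasing. Indeed, with $\omega=1/z$, in that case
$f(x/z)/f(x)\le1-(\omega-1)/4$, while
$2z/(1+z^2)=1-(\omega-1)^2/(\omega^2+1)\ge1-(\omega-1)/4$.

For a falling function, $1-b$ lies between 0 and 1 and has integral $\lambda_f$.
The integral $\int\dd s\,s(1-b)$ is then smallest when $1-b=\theta(\lambda_f-s)$,
so that $Jf\ge\lambda_f^2f$. Inserting this in Eq.~(\ref{e.C}) gives, for any
falling $f$ and $h$,
\begin{equation}
C[f,h]\ge fh\,\Big\{1+a\big[\pi^2-8+L(3-L)+(\lambda_f+\lambda_h-L)^2\big]\Big\}.
\label{e.K}
\end{equation}

The asymmetry itself need not be falling, and for it we need a second
inequality. \emph{Let $f$ be falling and let $h\ge0$ be arbitrary. For any
window $[x_-,x_+]$ with $x_-/x_+\ge3/8$ on which $0\le L\le3$,}
\begin{equation}
-\int_{x_-}^{x_+}\frac{\dd x}{x}\,C[f,h]\le
af\int_{x_-}^{x_+}\frac{\dd x}{x}\int_{x_+}^1\frac{\dd\xi}{\xi}\,
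p(x/\xi)\big[\lambda_f-L+\ell(x/\xi)\big]h(\xi),
\label{e.win}
\end{equation}
\emph{where $x$ is the momentum fraction on the side of $h$.} Negative weights
therefore occur only above the window.

To prove this, put $\lambda'=\lambda_f-L$. Dropping $E$ and using
$Jf\ge\lambda_f^2f$, we have
\begin{equation}
\frac{C[f,h]}{f}\ge\big\{1+a[\pi^2-8+L(3-L)+\lambda'^2]\big\}h
+a\!\int\!\dd s\,(\lambda'+s)\big[2h-(1+z^2)h_z\big]
+a\!\int\!\dd z\,p\ln\frac2{1+z}\,h_z .
\end{equation}
Integrate over the window and collect the coefficient of $h(\xi)\dd\xi/\xi$. The
terms with $\xi>x_+$ give the right side of Eq.~(\ref{e.win}). For $\xi$ inside
the window, set $z_0=x_-/\xi$ and $s_0=-\ln(1-z_0)$, and note that
$\lambda'(z\xi)=\lambda'(\xi)-\ln z$. The coefficient is at least
\begin{equation}
1+a\Big\{\pi^2-8+(\lambda'+s_0)^2-\int_{z_0}^1\frac{\dd z}{z}
\big[(1-z)(\lambda'+s)-p(z)\ln z\big]\Big\}.
\end{equation}
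For $z_0\ge3/8$ the integral is below $0.36\,|\lambda'+s_0|+3.4$. The
coefficient thus exceeds $1-2a>0$, which proves Eq.~(\ref{e.win}).

Finally, we need to control $\lambda_f$. We write $n_f\ge n$ if $f/(1-x)^n$ is
nonincreasing, and $n_f\le n$ if it is nondecreasing, so that $n_f$ is a local
large-$x$ exponent similar to those of Ref.~\cite{exp}. Let
$\zeta=(1-x/z)/(1-x)$ for $z>x$, and $\zeta=0$ otherwise. Since
$\dd s=\dd\zeta/(1-\zeta)-\dd z/z$ for $z>x$,
\begin{equation}
\int\dd s\,(1-\zeta^n)=H_n+\ln\frac{x}{1-x}+\int_x^1\frac{\dd z}{z}\,\zeta^n,
\end{equation}
where $H_n$ is the harmonic number. The last term is at most $(1-x)/[(n+1)x]$.
If $n_f\le5$, both $b$ and $2zf_z/[(1+z)f]$ are at least $\zeta^5$, and for a
beam distribution we obtain
\begin{equation}
\max(\lambda_f,\lambda_f^g)-L\le\varphi(x_1)-0.838-\ln x_2,\qquad
\varphi(x)=-\ln(1-x)+\frac{1-x}{6x}.
\label{e.up}
\end{equation}
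For a target distribution $x_1$ and $x_2$ are exchanged. Because
$\varphi<0.81$ on $[0.24,0.45]$, the right side is then below $-\ln x_1$. In the
other direction,
\begin{equation}
\lambda_f\ge H_3+\ln\frac{x}{1-x}\ \ \text{if }n_f\ge3,\qquad
\lambda_f\ge\frac{H_2+H_4}{2}\ \ \text{if $x^3f$ is nonincreasing}.
\label{e.low}
\end{equation}
These follow from $b\le\zeta^3[1+(1-z)^2/2z]$ and $b\le(z^2+z^4)/2$,
respectively.

\section{Bound on the cross section ratio}
\label{s.bound}

Fix a trial value $r$ of $\db/\ub$, with $1\le r\le1.2$, and define
\begin{equation}
V=4u-rd,\qquad W=u-rd,\qquad U=3ru-(4-r^2)d,\qquad X=rQ_p-Q_n.
\end{equation}
For $r=1$ these are $4u-d$, $u-d$, $3(u-d)$ and $3(u+\ub-d-\db)$. Let $A_{j1}$
be the acceptance in the first column, and $B_j=A_j-A_{j1}$. Our class of PDFs
is defined by the following conditions for $x\ge0.24$.
\begin{enumerate}
\item[(i)] $V$, $W$ and $X$ are positive, with $n_V,n_W,n_X\le5$ and $n_V\ge3$.
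$W$ is falling, and $n_U\ge3$ for $x\ge0.35$.
\item[(ii)] $d/u$ is at most $3/5$, $1/2$ and $2/5$ in bins 4, 5 and 6,
respectively, and $X\le9U/8$ in all three.
\item[(iii)] $x^3\ub$ is nonincreasing for $x\ge0.35$, and $\db\le4\ub$ on
$[0.30,0.35]$.
\item[(iv)] In each bin the gluon obeys
\begin{equation}
\int\frac{\dd x}{x}A_j\,\tilde g\le20\int\frac{\dd x}{x}B_j\,\ub,\qquad
\tilde g(x)=\int\dd z\,\big\{P(z)[\ell(z)-\ln x]-2z(1-z)\big\}g_z .
\end{equation}
\item[(v)] If $r>1$, then $d$, $\ub$ and the heavier flavors are falling.
\end{enumerate}
Conditions (i) and (ii) concern valence-dominated combinations that are measured
in DIS. Condition (iii) allows for a hard sea, since the falloff $(1-x)^4/x$
already satisfies it. Condition (iv) is the most restrictive. For
$g\propto x^{-5}$ one finds $\tilde g\approx0.44\,g$ at $x=0.45$, so it asks
roughly that $g/\ub\lesssim40$ on average over the acceptance. Apart from its
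small share in $X$ and the mild limit in (iii), the shape of $\db$ is free.

Let $x_0\in\{0.24,0.29,0.35\}$, and let sums over $j$ run over the bins above
$x_0$. With $(c_4,c_5,c_6)=(1,1.04,1.31)$, define
\begin{equation}
\overline R=\frac{\sum_jc_j\langle\Sigma_p\rangle_jR_j}
{\sum_jc_j\langle\Sigma_p\rangle_j},\qquad
\gamma=-\frac{\sum_jc_j\langle G[Q_p,g]\rangle_j}
{\sum_jc_j\langle\Sigma_p\rangle_j}.
\end{equation}
Thus $\gamma$ is the fractional size of the Compton term with a target gluon.
Our main result is the following.

\emph{For all PDFs satisfying {\rm(i)--(v)}, if $\db\le r\ub$ for all $x>x_0$,
then at NLO}
\begin{equation}
\overline R\le1+\tfrac12(1+\gamma)(r-1).
\label{e.main}
\end{equation}
\emph{In particular, $\db\le\ub$ for all $x>x_0$ implies $\overline R\le1$.}

To prove it, set $\delta=r\ub-\db$, so that $0\le\delta\le r\ub$ above $x_0$.
Equation~(\ref{e.Sig}) gives the identity
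\begin{equation}
\Sigma_n-r\Sigma_p=-C[V,\delta]-C[\delta,W]-C[\ub,U]-G[g,X]
-(r^2-1)C[d,\ub]-(r-1)\big(\Sigma_h+G[Q_p,g]\big).
\label{e.id}
\end{equation}
By Eq.~(\ref{e.K}) and (v), the terms with $C[d,\ub]$ and $\Sigma_h$ are
nonpositive. The last term accounts for $\gamma$. It remains to show that the
first four terms give a nonpositive contribution to
$\sum_jc_j\langle\Sigma_n-r\Sigma_p\rangle_j$. We quote all contributions from
bin $j$ in units of $r\mathcal V_j$, where $\mathcal V_j=\int_jV\dd x/x$.

\emph{Target antiquarks.} The $c_j$ make $c_jA_j$ nondecreasing in $j$ in every
column of Table~\ref{t.acc}. At fixed $x_1$ the combined acceptance is therefore
a nonnegative sum of windows that end at $\beta$, and Eq.~(\ref{e.win}) bounds
$-C[V,\delta]$ by an integral over $\xi>\beta$ alone.

Write $x_2=\beta e^{-v}$, $\xi=\beta e^{w}$ and $t=v+w$. Then $t<1.43$ in
general, and $t<1.05$ in bin 6. In this range
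\begin{equation}
\ell(e^{-t})=\ln\big[\tfrac12\coth\tfrac t2\big]\le-\ln t+\frac{t^2}{12},\qquad
p(e^{-t})\le\frac2t .
\label{e.pl}
\end{equation}
For the second inequality, note that $2(1-e^{-t})-t(1+e^{-2t})$ vanishes at
$t=0$ and is positive at $t=1.43$, and that its derivative
$e^{-2t}[2t-(e^t-1)^2]$ changes sign only once. By Eq.~(\ref{e.up}), the bracket
in Eq.~(\ref{e.win}) is at most $\varphi_k+0.304-\ln t$ in bin 6, and at most
$2.5-\ln t$ in bins 4 and 5. Both bounds are positive.

The integral over $x_1$ is controlled by the slope of $V$. Since $n_V\ge3$, a
column lying above bin $j$ has $\int_kV\dd x/x\le\mathcal V_jm_k/m^{(j)}$.
Column 1 lies inside bin 5, and so gives at most $\mathcal V_5$. Columns 2 and 3
fill bin 6, and the share of column 3, which has the larger weight, is at most
$m_3/m^{(6)}$. Since $n_V\le5$, column 1 gives at most $1.08\,\mathcal V_6$.
Summing over Table~\ref{t.acc} then gives
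$\int A_jV\dd x_1/x_1\le N_j\mathcal V_j$, with
\begin{equation}
(N_4,N_5,N_6)=(2.24,\ 3.33,\ 3.50),
\end{equation}
and the same column weights give a mean of $\varphi_k$ below $0.97$ in bin 6.
Using $\delta\le r\ub$, the contribution of bin $j$ is at most
\begin{equation}
aN_j\int_j\dd v\int_0^{-\ln\beta}\dd w\,
\frac{2(\kappa_j-\ln t)}{t}\,\ub(\beta e^w),\qquad
\kappa_4=\kappa_5=2.5,\quad\kappa_6=1.28.
\label{e.loss}
\end{equation}
Integrals of this kernel are elementary, because it equals
$-\psi_{\kappa_j}''(t)$ with $\psi_\kappa(t)=t(\kappa+1-\ln t)^2$.

\emph{Asymmetry in the beam.} Split the acceptance as $A_j=A_{j1}+B_j$. On the
constant part we use
\begin{equation}
C[\delta,W]+C[\ub,U]=C[4r\ub-\db,W]+4(r^2-1)C[\ub,d].
\end{equation}
The last term is nonnegative, and $0\le4r\ub-\db\le4r\ub$ for $x\ge0.3$, so
Eq.~(\ref{e.win}) applies to the window $[0.3,0.8]$ in $x_1$. The function $B_j$
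is a nonnegative sum of windows that begin at or above $0.35$ and end at $0.75$
or $0.8$. On these we apply Eq.~(\ref{e.win}) to $C[\delta,W]$.

In each case only $\xi>0.75$ enters. Measured from the end of the window,
$v<0.981$ and $w<0.288$. Equations~(\ref{e.up}) and (\ref{e.pl}) bound the
kernel by $2(1.4-\ln t)/t$, whose integral over this rectangle is
$\psi_{1.4}(0.981)+\psi_{1.4}(0.288)-\psi_{1.4}(1.269)<3.64$. Since $W\le V/4$
and $\max A_j+3A_{j1}\le6.41$, these terms contribute at most
\begin{equation}
\tfrac14\,a\times6.41\times3.64\ \ub(0.75^+)\le0.27\,\ub(0.75^+).
\label{e.edge}
\end{equation}

\emph{Beam antiquarks and gluons.} We are left with $-C[\ub,U]$, weighted by
$B_j$, and with $-G[g,X]$. The function $U=3rW+4(r^2-1)d$ is falling, so
Eq.~(\ref{e.K}) gives $C[\ub,U]\ge(1+aK)\,\ub\,U$, with $K$ any lower bound on
its square bracket.

In bins 4 and 5 we have $L(3-L)\ge1.51$ for $x_1\ge0.35$, and we take $K=3.38$.
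In bin 6, Eq.~(\ref{e.low}) gives $\lambda_{\ub}+\lambda_U-L\ge0.933-\ln x_1$.
There $L(3-L)\ge2.02$ for $x_1\le0.5$, and $L(3-L)\ge1.889$ for $x_1>0.5$, which
gives $K=6.53$ and $K=5.09$, respectively.

By Eqs.~(\ref{e.G}) and (\ref{e.up}), $-G[g,X]\le(3a/8)X\tilde g$. With (ii) and
(iv), this term lowers the effective $K$ by at most
$\frac38\cdot\frac98\cdot20=8.4375$. Furthermore
$U/(rV)\ge3(u-d)/(4u-d)$, which by (ii) is at least $6/17$, $3/7$ and $1/2$ in
the three bins. The two terms together therefore contribute at most
\begin{equation}
-\int_{0.35}^{0.8}\frac{\dd x}{x}\,k_jB_j\,\ub,\qquad
k_4=0.273,\quad k_5=0.331,\quad
k_6=\begin{cases}0.457,&x\le0.5,\\0.425,&x>0.5.\end{cases}
\label{e.gain}
\end{equation}

\emph{Comparison.} Equations~(\ref{e.loss}), (\ref{e.edge}) and (\ref{e.gain})
are linear in $\ub$. By (iii), $\ub(x)\ge\ub(\beta)(\beta/x)^3$ on
$[0.35,\beta]$. Above $\beta$, $\ub$ is nonincreasing, and is thus a
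superposition of step functions with total height at most $\ub(\beta)$. It is
therefore enough to consider
\begin{equation}
\ub(x)=\max\{1,(\beta/x)^3\}\,\theta(\xi_*-x),\qquad
\xi_*=\beta e^{w}\in[\beta,1].
\end{equation}
Let $\mathcal P_j(w)$ be the value of Eq.~(\ref{e.loss}) at $a=0.0446$, and
$-\mathcal N_j(w)$ that of Eq.~(\ref{e.gain}). If bin $j$ is the interval
$[v_-,v_+]$, then
\begin{equation}
\mathcal P_j(w)=aN_j\big[\psi_{\kappa_j}(v_+)-\psi_{\kappa_j}(v_-)
+\psi_{\kappa_j}(v_-+w)-\psi_{\kappa_j}(v_++w)\big].
\end{equation}
This function is concave, while $\mathcal N_j$ is piecewise linear. The bin
edges are at $v=0$, $0.2513$, $0.4394$ and $0.6286$.

In bin 6, at $\xi_*=0.5$,
\begin{align}
\mathcal P_6&=0.1561\,(3.368+2.162-3.910)=0.253,\notag\\
\mathcal N_6&=0.457\,(0.56\times0.2338+1.40\times0.1413+2.24\times0.1054)=0.258.
\end{align}
The slope of $\mathcal P_6$ at this point is $1.11$. The slope of $\mathcal N_6$
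is $1.02$ to the left, and at least $1.27$ to the right up to $\xi_*=0.75$. The
tangent to $\mathcal P_6$ thus lies below $\mathcal N_6$, and so
$\mathcal P_6\le\mathcal N_6$ for $\xi_*\le0.75$. In bins 4 and 5,
$\mathcal P_j(0)=0$ and the initial slopes are at most $0.23$ and $0.60$. The
slopes of $\mathcal N_j$ are at least $0.54$ and $0.80$, so the same inequality
holds.

For $\xi_*>0.75$ we must add Eq.~(\ref{e.edge}). In bins 4, 5 and 6 the sum
$\mathcal P_j+0.27$ is at most $0.46$, $0.75$ and $0.77$, while $\mathcal N_j$ is
at least $0.61$, $0.80$ and $0.95$. The total is nonpositive in every case, which
completes the proof of Eq.~(\ref{e.main}).

The argument also gives a quantitative statement when $\db-\ub$ has no definite
sign. For $r=1$, let $\Delta_+=\max(\db-\ub,0)\,\theta(x-x_0)$. The proof applies
to $\delta+\Delta_+$, and Eq.~(\ref{e.id}) then gives
\begin{equation}
\sum_jc_j\big\langle C[V,\Delta_+]+C[\Delta_+,W]\big\rangle_j\ \ge\
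2(\overline R-1)\sum_jc_j\langle\Sigma_p\rangle_j .
\end{equation}
The region above $x_0$ in which $\db>\ub$ must by itself produce at least the
whole of the observed excess.

\section{Extracted asymmetry}
\label{s.data}

The final SeaQuest ratios, with statistical and systematic errors,
are~\cite{SQ26}
\begin{equation}
R_4=1.232(29)(37),\qquad R_5=1.205(40)(52),\qquad R_6=1.212(55)(47).
\end{equation}
We treat the errors as Gaussian, with the statistical errors independent and the
systematic errors fully correlated between bins. For nuclear effects in the
deuteron we adopt the uncertainty of $(0.5+5x_2)\%$ used in Ref.~\cite{SQ21}. It
amounts to $0.022$, $0.026$ and $0.030$, and is also taken to be fully
correlated.

For $x_0=0.35$ we have simply $\overline R=R_6$. For smaller $x_0$ the weights in
$\overline R$ are fixed but not known exactly, and we take the least favorable
ones. We require only that they not increase with $j$. This holds if the
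hydrogen yield drops by a factor of at least $1.26$ from each bin to the next,
and the statistical errors indicate a factor of about 2. Without this input, the
limits for $x_0=0.35$ apply to all three values of $x_0$.

Since $\overline R$ is linear in the weights and its error $\sigma$ is convex,
the least favorable case is an extreme point, that is, an equal-weight average
of the first one, two or three bins above $x_0$. For $x_0=0.29$ it is $R_5$
alone. For $x_0=0.24$ it is the three-bin average,
$1.216\pm0.025\pm0.045\pm0.026$. Table~\ref{t.res} gives the resulting
significances $(\overline R-1)/\sigma$, which do not depend on $\gamma$.

\begin{table}[t]
\caption{Significance with which $\db\le\ub$ for all $x>x_0$ is excluded, for
every set of PDFs satisfying (i)--(iv). The last column is the one-sided 95\%
lower limit on $\sup_{x>x_0}\db/\ub$, including the deuteron uncertainty. It
also assumes (v) and $\gamma\le1/2$. All results refer to
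$\mu_F^2=10$~GeV$^2$.}
\label{t.res}
\begin{ruledtabular}
\begin{tabular}{cccc}
$x_0$&experimental errors&with deuteron uncertainty&limit on $\db/\ub$\\ \hline
0.24&$4.2\sigma$&$3.7\sigma$&1.16\\
0.29&$3.1\sigma$&$2.9\sigma$&1.11\\
0.35&$2.9\sigma$&$2.7\sigma$&1.11
\end{tabular}
\end{ruledtabular}
\end{table}

The size of the asymmetry does depend on $\gamma$. Equation~(\ref{e.main})
excludes, at 95\% confidence, all
\begin{equation}
r<1+\frac{2(\overline R-1.645\,\sigma-1)}{1+\gamma}.
\end{equation}
The last column of Table~\ref{t.res} allows the Compton term to be as large as
half of the full $pp$ cross section. If $\db-\ub$ changes sign at most once
above $x=0.24$, from positive to negative as the NuSea data suggested, then the
last row places the crossing beyond $x=0.35$. In that case $\db>\ub$ at every
$x$ between $0.24$ and $0.35$.

Our limits on the magnitude are weaker than those obtained with fixed PDFs.
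Using CT18, SeaQuest finds $\db/\ub=1.925$ in the last bin, about $3.3\sigma$
above unity~\cite{SQ26}. Table~\ref{t.res} shows that most of this significance
for the sign survives when the sea is allowed to range over our whole class,
including cases in which $\db$ vanishes abruptly at $x=0.45$. The last-bin ratio
available to Ref.~\cite{JAM}, $1.113(64)(39)$~\cite{SQ21}, was only $1.5\sigma$
above unity. The gain in statistical power is thus due to the final SeaQuest
data, and the removal of the parametrization to Eq.~(\ref{e.main}).

\section{Summary and outlook}
\label{s.sum}

We have shown that, at NLO and for the published SeaQuest acceptance, no set of
PDFs in the class (i)--(iv) with $\db\le\ub$ above $x_0$ can give
$\overline R>1$. The final data then require a $\db$ excess beyond $x=0.35$ at
$2.7\sigma$, and beyond $x=0.24$ at $3.7\sigma$, including deuteron
uncertainties. The main conclusion of Ref.~\cite{JAM} therefore does not depend
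on its templates, on the shape assumed for $\db+\ub$, or on the extrapolation of
$\db/\ub$ beyond the data, within the stated conditions.

We have not performed a fit, and the bound does not narrow the uncertainty bands
of existing fits. Conditions (i)--(v) are assumptions that we have not tested on
PDF grids, although each can be checked directly for any given set. The constant
in (iv) is close to the largest that our estimates allow, so a sea that is very
small relative to the gluon is not covered. The proof also does not include
corrections beyond NLO or charge symmetry violation.

If proton-only data~\cite{RuziMa,CJ26} come to establish $\db\le\ub$ at large
$x$, a more flexible sea within this class could not reconcile them with
SeaQuest. The explanation would have to lie in the measurement, the deuteron,
charge symmetry, higher orders, or a violation of one of the listed conditions.
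Equations~(\ref{e.K}) and (\ref{e.win}) do not depend on the acceptance, and can
be applied in the same way to future Drell-Yan measurements at larger $x$.

\begin{thebibliography}{99}
\bibitem{review} D.~F.~Geesaman and P.~E.~Reimer, Rep. Prog. Phys. \textbf{82},
046301 (2019).
\bibitem{NMC} P.~Amaudruz \textit{et al.}, Phys. Rev. Lett. \textbf{66}, 2712
(1991).
\bibitem{ES} S.~D.~Ellis and W.~J.~Stirling, Phys. Lett. B \textbf{256}, 258
(1991).
\bibitem{NuSea} R.~S.~Towell \textit{et al.}, Phys. Rev. D \textbf{64}, 052002
(2001).
\bibitem{SQ21} J.~Dove \textit{et al.}, Nature \textbf{590}, 561 (2021).
\bibitem{JAM} C.~Cocuzza, W.~Melnitchouk, A.~Metz and N.~Sato, Phys. Rev. D
\textbf{104}, 074031 (2021), arXiv:2109.00677.
\bibitem{NNPDF} R.~D.~Ball \textit{et al.}, Eur. Phys. J. C \textbf{82}, 428
(2022).
\bibitem{CJ22} A.~Accardi \textit{et al.}, Phys. Rev. D \textbf{107}, 113005
(2023).
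\bibitem{ABMP} S.~Alekhin \textit{et al.}, Eur. Phys. J. C \textbf{83}, 829
(2023).
\bibitem{MSHT} L.~A.~Harland-Lang \textit{et al.}, arXiv:2510.03753.
\bibitem{CJ26} A.~Accardi \textit{et al.}, arXiv:2605.31424.
\bibitem{SQ26} C.~H.~Leung \textit{et al.}, Phys. Rev. Lett. \textbf{136},
171901 (2026), arXiv:2512.17564, Tables I and III.
\bibitem{CT25} A.~Ablat \textit{et al.}, arXiv:2610.20940.
\bibitem{RuziMa} A.~Ruzi and B.-Q.~Ma, arXiv:2605.19918.
\bibitem{pos} A.~Candido, S.~Forte and F.~Hekhorn, arXiv:2006.07377;
A.~Candido, S.~Forte, T.~Giani and F.~Hekhorn, arXiv:2308.00025.
\bibitem{zz} J.~Kubar, M.~Le~Bellac, J.~L.~Meunier and G.~Plaut, Nucl. Phys.
\textbf{B175}, 251 (1980); G.~Lustermans, J.~K.~L.~Michel and F.~J.~Tackmann,
arXiv:1908.00985; M.~Bonvini and G.~Marinelli, arXiv:2306.03568.
\bibitem{BNX} T.~Becher, M.~Neubert and G.~Xu, JHEP \textbf{07}, 030 (2008),
arXiv:0710.0680.
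\bibitem{exp} R.~D.~Ball, E.~R.~Nocera and J.~Rojo, arXiv:1604.00024;
A.~Courtoy and P.~M.~Nadolsky, arXiv:2011.10078.
\end{thebibliography}

\end{document}
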